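# Capacity Scaling under Optimal Antenna Selection in MIMO Systems with Unitarily Invariant Random Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract**—We determine how much mutual information is gained by selecting the best $K$ out of $R$ antennas when $K$ and $R$ grow in proportion. The channel matrix is unitarily invariant on the side of the selection, and its singular values are arbitrary. Almost surely, the best subset exceeds a fixed subset by $\mathcal G(\beta,\kappa)\sqrt R+o(\sqrt R)$ nats. Here $\beta=K/R$, and $\kappa<1$ is an explicit function of the spectrum and the signal-to-noise ratio (SNR). The constant $\mathcal G$ is given by the Parisi formula for the spin glass with covariance $-\ln(1-\kappa q)$. The underlying equivalence holds for every switching network. A polynomial-time rule attains at least the fraction $2\sqrt{1-\kappa}/(1+\sqrt{1-\kappa})$ of the optimal gain. The scaling changes when an $R\times T$ system is reduced to a square one at infinite SNR. The smallest possible rate loss is then $RH(\phi)-\sqrt{RH(\phi)\ln R}+o(\sqrt R)$, where $\phi=T/R$ and $H$ is the binary entropy function.

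## I. Introduction

A multiple-input multiple-output (MIMO) receiver with $R$ antennas and only $K$ radio-frequency chains has to choose a subset $S$ of its antennas. With white Gaussian inputs at SNR $\gamma$, the best choice yields the mutual information
$$\mathcal I_{\max}=\max_{|S|=K}\ln\det(\mathbf I+\gamma\mathbf H_S\mathbf H_S^\dagger),\tag{1}$$
where $\mathbf H_S$ consists of the rows of the channel matrix indexed by $S$. Computing (1) is NP-hard [2]. For a random channel it is the maximum of exponentially many dependent log-determinants.

Çakmak, Müller and Fleury [1] described how mutual information scales with $K$ when the subset is chosen without looking at the channel. For a unitarily invariant channel with $T\le K$ transmit antennas, they found that the high-SNR loss is $RH(T/R)-KH(T/K)$ to first order, whatever the singular values. They also quantified the deviation of mutual information from linear growth in $K$. A receiver does know the channel, however, and this raises two questions:

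- (i) How much of the loss does the best choice of antennas recover?
- (ii) Which property of the channel determines this amount?

We answer both questions for $K$ proportional to $R$. Our contributions are as follows.

1) We prove that, for the purpose of maximization over any family of subsets, the mutual informations can be replaced by an explicit Gaussian field, with error $o(\sqrt R)$. The spectrum and the SNR enter this field through one number $\kappa$, which measures the curvature of the scaling law of [1].

2) We obtain (1) up to $o(\sqrt R)$. The gain over a fixed subset is $\sqrt R$ times the ground state energy of a mixed $p$-spin glass.

3) We give a polynomial-time selection rule and compute its gain exactly.

4) We find the high-SNR rate loss under optimal selection. It does not depend on the singular values. When the selected system is square, the gain has the larger order $\sqrt{R\ln R}$, and we determine it up to $o(\sqrt R)$ as well.

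### A. Related Work

Classical analyses of antenna selection give upper bounds by order statistics [3], lower bounds and greedy algorithms [4], and asymptotics for a fixed number of selected antennas [5]. Work on massive MIMO analyzes norm-based selection [6] or upper bounds on (1) [7], [8]. Submodularity guarantees that greedy selection reaches a fraction $1-1/e$ of (1) [9]. In our regime every subset reaches a fraction $1-o(1)$, so such guarantees do not resolve the gain. Other extremal problems over the submatrices of a random matrix are studied in [10], [11]. To our knowledge, the gain of optimal selection in the proportional regime was not known even for independent identically distributed (iid) Rayleigh fading.

Joint Gaussian fluctuations of finitely many spectral statistics are well understood [12], [13], and our covariance is the one that second-order freeness [12] suggests. The maximum in (1) lies about $\sqrt R$ standard deviations out, beyond the reach of these limit theorems. We use the interpolation of Chatterjee [14] with a Stein kernel, as Nourdin, Peccati and Viens [15] did on Wiener space. The new steps are an explicit approximate Stein kernel on the unitary group and a truncation that is uniform over all subsets and spectra.

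A Parisi constant also appears as a second-order term for cuts of sparse random graphs [16]. We take the Parisi formula from [17], [18], [20]. Its zero-temperature form is due to [19], and the treatment of a magnetization constraint through differentiability is as in [20]. Lemma 1 rescales a standard formula for determinantal processes [21]. Our selection rule is related to derandomized volume sampling [22].

### B. Organization

Sections II and III fix the notation and the model. Section IV states the Gaussian equivalence, Section V treats the selection gain, and Section VI treats the high-SNR loss. Section VII concludes. The proofs are given in the appendices.

## II. Notations & Definitions

**Notation 1.** Information is measured in nats, and $H(p)\triangleq-p\ln p-(1-p)\ln(1-p)$. Let $\mathsf Z$ be a real standard Gaussian variable. For $0<\beta<1$ we define $z_\beta$ by $\Pr(\mathsf Z>z_\beta)=\beta$ and set
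$$b\triangleq\beta(1-\beta),\qquad c_\beta\triangleq e^{-z_\beta^2/2}/\sqrt{2\pi b}.$$
The operator norm, the Frobenius norm and the $L^p$ norm of a random variable are $\|\cdot\|$, $\|\cdot\|_{\rm F}$ and $\|\cdot\|_p$.

**Definition 1.** Let $M$ be a positive definite $R\times R$ matrix, let $0<K<R$ be real, and let $\beta=K/R$. Set
$$\bar{\mathcal I}(M,K)\triangleq\min_{w>0}\{\ln\det(M+w\mathbf I)-(R-K)\ln w\}-RH(\beta).\tag{2}$$
With $w$ the minimizer, set
$$\Pi\triangleq M(M+w\mathbf I)^{-1},\qquad v\triangleq\operatorname{tr}\Pi(\mathbf I-\Pi),\qquad\kappa\triangleq1-\frac{v}{Rb}.\tag{3}$$
The minimizer is the unique solution of $\operatorname{tr}\Pi=K$, and $0\le\kappa<1$. We call $(M,K)$ *$\varepsilon$-regular* if $\varepsilon\le\beta\le1-\varepsilon$ and $\kappa\le1-\varepsilon$.

**Definition 2.** Let $\xi$ be a power series with nonnegative coefficients, $\xi(0)=0$, and radius of convergence above one. For a nonnegative nondecreasing step function $\zeta$ on $[0,1)$, let $\Phi_\zeta$ be the Cole–Hopf solution of
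$$\partial_t\Phi+\tfrac12\xi''(t)\left[\partial_x^2\Phi+\zeta(t)(\partial_x\Phi)^2\right]=0,\qquad\Phi(1,x)=|x|.\tag{4}$$
The *Parisi functional* is
$$\mathcal P(\zeta,h)\triangleq\mathbb E\,\Phi_\zeta\big(0,h+\sqrt{\xi'(0)}\,\mathsf Z\big)-\frac12\int_0^1t\,\xi''(t)\zeta(t)\,dt.\tag{5}$$
For $0<\beta<1$ and $0\le\kappa<1$ we take
$$\mu=2\beta-1,\qquad\theta=\frac{\kappa}{1-(1-\kappa)\mu^2},\qquad\xi(t)=-\ln(1-\theta t),\tag{6}$$
and define
$$\mathcal G(\beta,\kappa)\triangleq\inf_{h\in\mathbb R}\ \inf_\zeta\ \{\mathcal P(\zeta,h)-\mu h\}.\tag{7}$$

## III. System Model

We consider the channel
$$\mathbf y=\mathbf H\mathbf x+\mathbf n,\qquad\mathbf H\in\mathbb C^{R\times T},\tag{8}$$
with independent $\mathbf x\sim\mathcal{CN}(0,\gamma\mathbf I)$ and $\mathbf n\sim\mathcal{CN}(0,\mathbf I)$. The receiver knows $\mathbf H$. We write $\phi=T/R$ and $M=\mathbf I+\gamma\mathbf H\mathbf H^\dagger$.

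### A. Antenna Selection via Projector

For a set $S$ of $K$ receive antennas, let $P_S$ be the $R\times R$ diagonal projector onto the coordinates in $S$. Let $M_S$ be the corresponding principal submatrix of $M$. The selected system has mutual information
$$\mathcal I(S)=\ln\det M_S.\tag{9}$$
A *switching network* is a nonempty deterministic family $\mathcal A$ of $K$-subsets. Selecting transmit antennas or uplink users, at SNR $\gamma$ per active antenna, is the same problem with $\mathbf H^\dagger$ in place of $\mathbf H$.

### B. Unitary Invariance

The following assumption is in force throughout.

**Assumption 1.** $\mathbf H\mathbf H^\dagger=U\Lambda U^\dagger$, where $U$ is a Haar unitary matrix independent of the diagonal matrix $\Lambda$.

We condition on $\Lambda$, so that $\bar{\mathcal I}=\bar{\mathcal I}(M,K)$ and $\kappa$ are deterministic. No bound on $\|\Lambda\|$ is imposed. Suppose that $\gamma$ is fixed, $\beta$ has a limit in $(0,1)$, and the empirical distribution of $\Lambda$ converges weakly to a probability distribution. Then $w$ converges and $\kappa$ has a limit below one. Regularity is therefore automatic in the usual large-system limit.

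## IV. Mutual Information and the Equivalent Gaussian Field

Define the traceless matrices
$$D_S\triangleq(P_S-\beta\mathbf I)/\sqrt b,\qquad B\triangleq(\Pi-\beta\mathbf I)/\sqrt b.\tag{10}$$
Then $\operatorname{tr}B^2=R\kappa$. The *overlap* of two $K$-subsets is
$$q(S,S')\triangleq\frac1R\operatorname{tr}D_SD_{S'}=1-\frac{|S\setminus S'|}{Rb}.\tag{11}$$
We start from two deterministic facts.

**Lemma 1.** For every positive definite $M$ and every $K$-subset $S$,
$$\mathcal I(S)-\bar{\mathcal I}=\ln\det(\mathbf I+D_SB)=RH(\beta)+\ln|\det(\Pi+P_S-\mathbf I)|.\tag{12}$$
Moreover,
$$\Big|\ln\Big(\tbinom RK^{-1}\sum_{|S|=K}\det M_S\Big)-\bar{\mathcal I}\Big|\le\ln(R+1).\tag{13}$$

*Proof:* See Appendix B.

**Remark 1.** Let $\mathsf S_M$ be the S-transform of the empirical eigenvalue distribution of $M$. Then
$$\bar{\mathcal I}=-R\int_0^\beta\ln\mathsf S_M(-z)\,dz,\tag{14}$$
$$-\frac{\partial^2\bar{\mathcal I}}{\partial K^2}=\frac1v-\frac1{Rb}=\frac{1}{Rb}\,\frac{\kappa}{1-\kappa},\qquad\Big|\frac{\partial v}{\partial K}\Big|\le1.\tag{15}$$

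*Proof:* See Appendix B.

Formula (14) is a finite-dimensional form of the scaling law in [1]. By (15), $\kappa$ measures its local deviation from linear growth.

Let $(G_S)$ be the centered Gaussian field on $K$-subsets with
$$\mathbb E\,G_SG_{S'}=-\ln\big(1-\kappa\,q(S,S')\big)=\sum_{p\ge1}\frac{\kappa^p}{p}\,q(S,S')^p.\tag{16}$$
It exists because $q$ is an inner product.

**Theorem 1 (Gaussian Equivalence).** For all $\varepsilon,\delta>0$ there are $c>0$ and $R_0$ with the following property. Let $R\ge R_0$, let $(M,K)$ be $\varepsilon$-regular, and let $\mathcal A$ be any switching network. Then
$$\Delta\triangleq\max_{S\in\mathcal A}\mathcal I(S)-\bar{\mathcal I}-\mathbb E\max_{S\in\mathcal A}G_S$$
satisfies
$$\mathbb E|\Delta|\le\delta\sqrt R,\qquad\Pr\big(|\Delta|>\delta\sqrt R\big)\le e^{-cR}.\tag{17}$$
The same holds with minima in place of maxima. A fixed subset satisfies $|\mathbb E\,\mathcal I(S)-\bar{\mathcal I}|\le C\ln R$, where $C$ depends only on $\varepsilon$.

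*Proof:* See Appendix C.

Since $\mathbb E\max_S|G_S|=O(\sqrt R)$, with high probability all subsets lie within $O(\sqrt R)$ of $\bar{\mathcal I}$. The theorem also answers question (ii). Two channels with the same $\kappa$ have the same gain, up to $o(\sqrt R)$, on every switching network.

**Example 1.** Let the entries of $\mathbf H$ be iid $\mathcal{CN}(0,1/T)$. In the large-system limit, one more receive antenna adds $-\ln(1-u)$ nats, where $u\in(0,1)$ solves $u/(1-u)=\gamma(1-u\beta/\phi)$ [23]. Differentiating in $\beta$ and using (15) gives
$$\kappa\to\frac{\beta(1-\beta)u^2}{\phi-\beta^2u^2}.\tag{18}$$

## V. The Selection Gain

In this section $R\to\infty$, while $\beta$ tends to a limit in $(0,1)$ and $\kappa$ tends to a limit in $[0,1)$. We use the same letters for the limits. The SNR and the spectrum may depend on $R$.

### A. The exact gain

**Theorem 2.** Almost surely and in $L^1$,
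$$\frac{\mathcal I_{\max}-\bar{\mathcal I}}{\sqrt R}\to\mathcal G(\beta,\kappa).\tag{19}$$
For the worst subset the limit is $-\mathcal G(\beta,\kappa)$.

*Proof:* See Appendix D.

**Remark 2.** We have
$$\mathcal G(\beta,\kappa)\le\min\left\{c_\beta\sqrt{\frac{\kappa}{1-\kappa}},\ \sqrt{2H(\beta)\ln\frac1{1-\kappa}}\right\}.\tag{20}$$
The ratio of $\mathcal G$ to the second bound tends to one as $\kappa\to1$.

*Proof:* See Appendix D.

### B. Binary switching

A network that can reach all subsets is expensive to build [7]. A simple alternative groups the antennas into pairs and connects each pair to one chain.

**Corollary 1.** Let $K=R/2$, and let $\mathcal A$ consist of the subsets with one antenna from each pair. Then, almost surely,
$$\frac{\max_{S\in\mathcal A}\mathcal I(S)-\bar{\mathcal I}}{\sqrt R}\to\frac{\mathcal G(1/2,\kappa)}{\sqrt2}.$$

*Proof:* See Appendix D.

Binary switches thus retain the fraction $1/\sqrt2$ of the optimal gain, whatever the spectrum and the SNR.

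### C. A sequential selection rule

Start with $(M_0,K_0)=(M,K)$. At step $i=0,\dots,R-1$, the matrix $M_i$ has order $R_i=R-i$, and $K_i$ antennas remain to be chosen. If $K_i\in\{0,R_i\}$, the decision is forced. Otherwise, compute $\beta_i,b_i,\Pi_i,\kappa_i$ from Definition 1 and keep antenna $i+1$ if and only if
$$(\Pi_i)_{11}>\beta_i+z_{\beta_i}\sqrt{\kappa_ib_i/R_i}.\tag{21}$$

- If it is kept, let $M_{i+1}$ be the Schur complement of $(M_i)_{11}$ in $M_i$, and set $K_{i+1}=K_i-1$.
- If it is dropped, delete the first row and column of $M_i$, and set $K_{i+1}=K_i$.

Each step needs one eigendecomposition and the solution of one monotone scalar equation.

**Theorem 3.** The resulting set $\hat S$ satisfies, in probability,
$$\frac{\mathcal I(\hat S)-\bar{\mathcal I}}{\sqrt R}\to c_\beta\,\frac{2\sqrt\kappa}{1+\sqrt{1-\kappa}}.\tag{22}$$

*Proof:* See Appendix E.

The limit (22) is a lower bound on $\mathcal G$. By (20), the rule attains at least the fraction $2\sqrt{1-\kappa}/(1+\sqrt{1-\kappa})$ of the optimal gain.

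## VI. The Universal Rate Loss under Optimal Selection

Let $\mathbf H$ have rank $T\le K$. The smallest high-SNR loss caused by keeping only $K$ antennas is
$$L_{\min}\triangleq\lim_{\gamma\to\infty}(\ln\det M-\mathcal I_{\max})=\min_{|S|=K}\ln\frac{\det\mathbf H^\dagger\mathbf H}{\det\mathbf H_S^\dagger\mathbf H_S}.\tag{23}$$
As in [1], it depends only on the column space of $\mathbf H$. Tall and square selected systems behave differently.

### A. Case (i) – The selected system is tall

**Corollary 2.** Let $T/R\to\phi$ and $K/R\to\beta$ with $0<\phi<\beta<1$. Then, almost surely,
$$L_{\min}=RH\Big(\frac TR\Big)-KH\Big(\frac TK\Big)-\mathcal G\Big(\beta,\frac{\phi(1-\beta)}{\beta(1-\phi)}\Big)\sqrt R+o(\sqrt R).\tag{24}$$

*Proof:* See Appendix F.

**Example 2.** For $R=2K=4T$, the second argument of $\mathcal G$ is $1/3$. By (20) and (22), $0.507\le\mathcal G\le0.565$. The lower bound is more than $89\%$ of the upper bound.

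### B. Case (ii) – The selected system is square

For $K=T$ we have $\kappa\to1$ as $\gamma\to\infty$, and $\mathcal G$ diverges. This case is the problem of the square submatrix of maximal volume. It needs a different argument.

**Theorem 4.** Let $K=T$ and $\varepsilon\le\phi=T/R\le1-\varepsilon$. With probability at least $1-CR^{-2}$,
$$\Big|L_{\min}-RH(\phi)+\sqrt{RH(\phi)\ln R}\Big|\le C\sqrt R\,\frac{\ln\ln R}{\sqrt{\ln R}},\tag{25}$$
where $C$ depends only on $\varepsilon$.

*Proof:* See Appendix G.

## VII. Conclusions

For unitarily invariant channels, optimal antenna selection leaves the first-order scaling of mutual information unchanged and adds a term of order $\sqrt R$. The coefficient is a spin glass ground state energy. It depends only on the selected fraction and on the curvature of the first-order law. For a square selected system at infinite SNR, the added term is $\sqrt{RH(\phi)\ln R}$ instead.

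We have not determined the largest gain attainable in polynomial time, nor a rate of convergence in (19). Simultaneous selection at both ends of the link also remains open.

## Appendix A: Preliminaries

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $\varepsilon$, and $C_m$ may also depend on $m$. Gradients on the unitary group refer to the Frobenius metric.

**Lemma 2** [24], [25]**.** Let $U$ be Haar of order $R\ge2$, and let $f$ be a real Lipschitz function of $U$. Then $\|f-\mathbb Ef\|_R\le C\||\nabla f|\|_R$. If $|\nabla f|\le L$, then $\ln\mathbb E e^{t(f-\mathbb Ef)}\le Ct^2L^2/R$ for all real $t$.

These are the Aida–Stroock and Herbst consequences of the logarithmic Sobolev inequality, whose constant on the unitary group is $O(1/R)$. Since $\max_i|a_i|^R\le\sum_i|a_i|^R$, any family of at most $4^R$ Lipschitz functions satisfies
$$\mathbb E\max_i|f_i-\mathbb Ef_i|\le\Big\|\max_i|f_i-\mathbb Ef_i|\Big\|_R\le C\max_i\||\nabla f_i|\|_R.\tag{26}$$
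For complex functions we apply this to the real and imaginary parts.

**Lemma 3** [26]**.** Let $B_0,D,D'$ be deterministic traceless Hermitian matrices of norm at most $C$. Put $B=UB_0U^\dagger$, $\kappa=\operatorname{tr}B^2/R$ and $q=\operatorname{tr}DD'/R$. Call a nonempty word *alternating* if its letters alternate between $B$ and $\{D,D'\}$. Every alternating word $W$ of length at most $4m$ satisfies $|\mathbb E\operatorname{tr}W|\le C_m$. For $1\le k,l\le m$,
$$\big|\mathbb E\operatorname{tr}\big((DB)^k(BD')^l\big)-R\,\delta_{kl}(\kappa q)^k\big|\le C_m.\tag{27}$$

Indeed, by the Weingarten expansion [26, Lecture 23], expected normalized traces differ from their free values by $O(1/R)$, uniformly under the norm bound. The free values follow from the definition of freeness and [26, Lemma 5.18].

**Lemma 4 (Parisi formula** [17], [18], [20, Prop. 2.1]**).** Let $\xi$ be a polynomial as in Definition 2. Let $\mathcal H$ be the centered Gaussian field on $\{\pm1\}^R$ with covariance $R\,\xi(\sigma\cdot\sigma'/R)$. For $\lambda>0$ and $h\in\mathbb R$,
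$$\lim_{R\to\infty}\frac1{\lambda R}\mathbb E\ln\sum_\sigma e^{\lambda(\mathcal H(\sigma)+h\sum_i\sigma_i)}=\inf_{\zeta\le\lambda}\mathcal P_\lambda(\zeta,h).\tag{28}$$
Here $\mathcal P_\lambda$ is (5) with the terminal condition $\lambda^{-1}\ln(2\cosh\lambda x)$ in (4).

## Appendix B: Proof of Lemma 1 and Remark 1

Write $P=P_S$, $D=D_S$ and $A=\Pi+P-\mathbf I$. Direct multiplication gives
$$\mathbf I+DB=b^{-1/2}DA,\qquad A=\big(PM-w(\mathbf I-P)\big)(M+w\mathbf I)^{-1}.\tag{29}$$
We have $\det(b^{-1/2}D)=(-1)^{R-K}e^{RH(\beta)}$. The matrix $PM-w(\mathbf I-P)$ is block triangular with determinant $(-w)^{R-K}\det M_S$. This proves (12).

Let $\pi_j$ be the eigenvalues of $\Pi$. The sum of the principal minors of order $K$ is the $K$th elementary symmetric function of the eigenvalues of $M$. Hence
$$\frac{w^{R-K}\sum_S\det M_S}{\det(M+w\mathbf I)}$$
is the probability that independent Bernoulli variables with means $\pi_j$ sum to $K$. The mean of their sum is the integer $K$, which is therefore its mode [27]. So this probability lies in $[1/(R+1),1]$. The number $\binom RKe^{-RH(\beta)}$ lies in the same interval, and (13) follows.

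By definition, $\mathsf S_M(z)=\frac{z+1}{z}\Psi^{-1}(z)$ with $\Psi(x)=R^{-1}\operatorname{tr}xM(\mathbf I-xM)^{-1}$. Since $\Psi(-1/w)=-\beta$, we get $\mathsf S_M(-\beta)=(1-\beta)/(\beta w)$. Differentiating (2) gives
$$\partial_K\bar{\mathcal I}=\ln w-H'(\beta)=-\ln\mathsf S_M(-\beta).$$
As $\bar{\mathcal I}\to0$ for $K\to0$, this proves (14). Finally, $d\pi_j/d\ln w=-\pi_j(1-\pi_j)$, so
$$\frac{d\operatorname{tr}\Pi}{d\ln w}=-v,\qquad\Big|\frac{dv}{d\ln w}\Big|\le v.\tag{30}$$
These relations give (15). ∎

## Appendix C: Proof of Theorem 1

Put $F_S=\mathcal I(S)-\bar{\mathcal I}$ and $A_S=\Pi+P_S-\mathbf I$. We have $\|A_S\|\le1$. Regularity gives $v\ge cR$ and $\|D_S\|,\|B\|\le C$. We omit the index $S$ when it is fixed.

We first replace $F_S$ by a smooth function and then by a polynomial. The polynomial is compared with a Gaussian field through integration by parts.

### A. Removing the singularity of the logarithm

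We claim that the least singular value of $A_S$ satisfies
$$\Pr(\sigma_{\min}(A_S)\le x)\le C^Rx^{cR},\qquad0<x<1.\tag{31}$$
The matrix $2P-\mathbf I$ is unitary, and the Hermitian part of $(2P-\mathbf I)A$ is
$$P\Pi P+(\mathbf I-P)(\mathbf I-\Pi)(\mathbf I-P).$$
It therefore suffices to bound these two blocks from below.

Let $a=v/(4R)$, and let $Q$ be the spectral projector of $\Pi$ for the interval $[a,1]$. Then $\Pi\ge aQ$. The rank $N$ of $Q$ satisfies
$$N-K=\sum_{\pi_j\ge a}(1-\pi_j)-\sum_{\pi_j<a}\pi_j\ge v-2aR=v/2.$$
For a fixed unit vector $u$, the variable $|Qu|^2$ has the Beta$(N,R-N)$ law. Thus $\Pr(|Qu|^2\le y)\le2^Ry^N$, and this bound also holds when $N=R$.

The unit sphere of $\mathbb C^S$ has a $\sqrt x$-net with at most $(9/x)^K$ points. A union bound with $y=4x$ shows that the first block has an eigenvalue at most $ax$ with probability at most $72^Rx^{v/2}$. The same argument applies to the second block, with $\mathbf I-\Pi$ in place of $\Pi$. This proves (31).

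Choose $c_0>0$ so small that, with probability at least $1-e^{-R}$, we have $\sigma_{\min}(A_S)>c_0$ for all $S$. Take a smooth function $f(x)\ge\ln|x|$ that equals $\ln|x|$ for $|x|\ge c_0$, and set
$$\tilde F_S=RH(\beta)+\operatorname{tr}f(A_S).$$
By (12), $\tilde F_S\ge F_S$, with equality for all $S$ outside an event of probability $e^{-R}$. By (31) and a union bound, $\mathbb E\max_SF_S^2\le CR^2$. Hence
$$\mathbb E\max_S|\tilde F_S-F_S|\le CRe^{-R/2}.\tag{32}$$

Since $|\nabla\tilde F_S|\le C\sqrt R$, Lemma 2 shows that $\tilde F_S$ and $\max_{S\in\mathcal A}\tilde F_S$ are sub-Gaussian about their means, with bounded variance parameter. By (13) and invariance,
$$(R+1)^{-1}\le\mathbb Ee^{F_S}\le R+1.$$
The lower bound gives $e^{\mathbb E\tilde F_S+C}\ge\mathbb Ee^{\tilde F_S}\ge(R+1)^{-1}$. The upper bound and Markov's inequality show that a median of $\tilde F_S$ is at most $\ln(4R+4)$. Consequently,
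$$|\mathbb E\tilde F_S|\le C\ln R.\tag{33}$$
Together with (32), this proves the last assertion of the theorem.

### B. Polynomial truncation

Define the real random variables
$$F_S^{(m)}=\sum_{k=1}^m\frac{(-1)^{k-1}}k\operatorname{tr}(D_SB)^k.$$
The norm of $D_SB$ may exceed one, so we control the remainder through its gradient.

For anti-Hermitian $X$, let $\partial_X$ be the derivative along $U\mapsto e^{tX}U$. Thus $\partial_XB=[X,B]$. With $Y=b^{-1/2}\sum_{l=0}^{m-1}(-DB)^lD$ we have
$$\partial_X(\tilde F-F^{(m)})=\operatorname{tr}\big((f'(A)-Y)[X,\Pi]\big).$$
By (29), $YA=\mathbf I-(-DB)^m$. Writing $\varrho(x)=xf'(x)-1$, we obtain
$$f'(A)-Y=(-DB)^mf'(A)+Y\varrho(A).$$
Therefore
$$|\nabla(\tilde F-F^{(m)})|\le C\|(DB)^m\|_{\rm F}+C_m\|\varrho(A)\|_{\rm F},\tag{34}$$
and the first constant does not depend on $m$.

Both norms in (34) are $C_m$-Lipschitz functions of $U$. For the second, this follows from the Hoffman–Wielandt inequality. By (27), the first has second moment at most $R\kappa^m+C_m$. The second vanishes with probability at least one half. By Lemma 2, their $L^R$ norms are at most $\kappa^{m/2}\sqrt R+C_m$ and $C_m$, respectively.

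Lemma 3 also gives $|\mathbb EF_S^{(m)}|\le C_m$. Combining these bounds with (26) and (33) yields
$$\mathbb E\max_S|\tilde F_S-F_S^{(m)}|\le C\kappa^{m/2}\sqrt R+C\ln R+C_m.\tag{35}$$

### C. Integration by parts

Extend $\partial_X$ complex-linearly to all matrices $X$. By invariance of the Haar measure, $\mathbb E\,\partial_X\omega=0$ for every smooth function $\omega$ of $U$. For a matrix-valued function $Z$, let
$$\operatorname{div}Z=\sum_{i,j}\partial_{E_{ij}}Z_{ij},$$
where $E_{ij}$ are the matrix units. Since $\sum_{i,j}(VE_{ij}W)_{ij}=\operatorname{tr}V\operatorname{tr}W$, we have
$$\operatorname{div}(DB)^k=\sum_{j=1}^k\Big[\operatorname{tr}\big((DB)^{j-1}D\big)\operatorname{tr}\big(B(DB)^{k-j}\big)-\operatorname{tr}(DB)^j\operatorname{tr}(DB)^{k-j}\Big].$$
One term equals $-R\operatorname{tr}(DB)^k$. Every other term is a product of two traces of alternating words.

Take
$$Z_S=\sum_{k=1}^m\frac{(-1)^{k-1}}k(D_SB)^k,$$
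and define $e_S$ by $\operatorname{div}Z_S=-R(F_S^{(m)}-e_S)$. The trace of a word is $C_m\sqrt R$-Lipschitz. By Lemma 3 and (26), the maximum over $S$ of the modulus of each alternating trace has $L^2$ norm at most $C_m\sqrt R$. Hence
$$\mathbb E\max_S|e_S|\le C_m.\tag{36}$$

Let $\omega$ be a smooth function of the vector $(F_{S'}^{(m)})_{S'}$, with partial derivatives $\omega_{S'}$. Summing $\mathbb E\,\partial_{E_{ij}}((Z_S)_{ij}\,\omega)=0$ over $i,j$ gives
$$\mathbb E\big[(F_S^{(m)}-e_S)\,\omega\big]=\sum_{S'}\mathbb E[\Gamma_{SS'}\,\omega_{S'}],\tag{37}$$
where $\Gamma_{SS'}$ is $R^{-1}\partial_XF_{S'}^{(m)}$ evaluated at $X=Z_S$. Explicitly,
$$\Gamma_{SS'}=\sum_{k,l=1}^m\frac{(-1)^{k+l}}{kR}\operatorname{tr}\Big((D_SB)^k\big[(BD_{S'})^l-(D_{S'}B)^l\big]\Big).$$
Let $\Sigma_{SS'}=\sum_{k\le m}(\kappa q(S,S'))^k/k$. Lemma 3 gives $|\mathbb E\Gamma_{SS'}-\Sigma_{SS'}|\le C_m/R$. Each $\Gamma_{SS'}$ is $C_m/\sqrt R$-Lipschitz, so (26) gives
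$$\mathbb E\max_{S,S'}|\Gamma_{SS'}-\Sigma_{SS'}|\le C_m/\sqrt R.\tag{38}$$

### D. Interpolation

Let $G^{(m)}$ be a centered Gaussian field with covariance $\Sigma$, independent of $U$. The function
$$\Xi(x)=\lambda^{-1}\ln\sum_{S\in\mathcal A}e^{\lambda x_S}$$
differs from $\max_{S\in\mathcal A}x_S$ by at most $R/\lambda$. Its derivatives satisfy $\sum_S|\Xi_S|=1$ and $\sum_{S,S'}|\Xi_{SS'}|\le2\lambda$.

Apply (37) to $F^{(m)}$ and Gaussian integration by parts to $G^{(m)}$. This gives
$$\frac d{dt}\mathbb E\,\Xi\big(\sqrt tF^{(m)}+\sqrt{1-t}\,G^{(m)}\big)=\frac1{2\sqrt t}\sum_S\mathbb E[e_S\Xi_S]+\frac12\sum_{S,S'}\mathbb E\big[(\Gamma_{SS'}-\Sigma_{SS'})\Xi_{SS'}\big].$$
Integrate over $t\in[0,1]$, use (36) and (38), and take $\lambda=R^{3/4}$. The expected maxima of $F^{(m)}$ and $G^{(m)}$ over $\mathcal A$ then differ by at most $C_mR^{1/4}$.

The field $G$ is the sum of $G^{(m)}$ and an independent Gaussian field of variance at most $C\kappa^m$. Their expected maxima thus differ by at most $C\kappa^{m/2}\sqrt R$. With (35),
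$$\Big|\mathbb E\max_{S\in\mathcal A}\tilde F_S-\mathbb E\max_{S\in\mathcal A}G_S\Big|\le C(1-\varepsilon)^{m/2}\sqrt R+C_mR^{1/4}.$$
Choose first $m$ and then $R_0$ large. The concentration of $\max_{S\in\mathcal A}\tilde F_S$ and the comparison of $\tilde F$ with $F$ in Part A give (17). Applying the same argument to $-F$ and $-G$ gives the statement for minima. ∎

## Appendix D: Proof of Theorem 2, Remark 2 and Corollary 1

### A. Proof of Theorem 2

By Theorem 1, the Borel–Cantelli lemma and the symmetry of $G$, it suffices to show that $R^{-1/2}\mathbb E\max_SG_S\to\mathcal G(\beta,\kappa)$. If the limit of $\kappa$ is zero, both sides vanish. Assume that it is positive.

Encode $S$ by $\sigma\in\{\pm1\}^R$, with $\sigma_i=1$ for $i\in S$. Then $\sum_i\sigma_i=\mu R$, and $r=\sigma\cdot\sigma'/R$ equals $\mu^2+(1-\mu^2)q$. By (6),
$$-\ln(1-\theta r)=-\ln(1-\kappa q)-\ln(1-\theta\mu^2).$$
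Let $\mathcal H$ be the centered Gaussian field on the cube with covariance $R\,\xi(r)$. On the slice $\sum_i\sigma_i=\mu R$, it has the law of $\sqrt R\,G$ plus an independent centered Gaussian constant. We must therefore find the expected maximum of $\mathcal H/R$ on this slice.

We may replace $\theta$ by its limit. Indeed, coupling the two fields term by term in the power series of $\xi$ changes the expected maximum by $o(R)$.

*The unconstrained maximum.* Formula (28) extends to the present $\xi$. To see this, let $\xi_m$ be its Taylor polynomial of degree $m$. Replacing $\xi$ by $\xi_m$ changes the left-hand side by at most $(2\ln2\,(\xi(1)-\xi_m(1)))^{1/2}$. For $\zeta\le\lambda$, the solution defining $\mathcal P_\lambda$ obeys the standard bounds $|\partial_x\Phi|\le1$ and $0\le\partial_x^2\Phi\le\lambda$. By the maximum principle, the right-hand side changes by at most $2\lambda(\xi'(1)-\xi_m'(1))$. Both errors vanish as $m\to\infty$.

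Next, $|\mathcal P_\lambda-\mathcal P|\le\lambda^{-1}\ln2$. The same bound holds between the normalized free energy and the normalized maximum. Letting $\lambda\to\infty$ gives
$$g(h)\triangleq\lim_{R\to\infty}\frac1R\mathbb E\max_\sigma\Big(\mathcal H(\sigma)+h\sum_i\sigma_i\Big)=\inf_\zeta\mathcal P(\zeta,h).\tag{39}$$
It follows that the upper limit of the normalized expected maximum on the slice is at most $\inf_h\{g(h)-\mu h\}=\mathcal G$.

*The lower bound on the slice.* The function $g$ is convex. Each $\Phi_\zeta(0,\cdot)$ is 1-Lipschitz, and $\xi'(0)=\theta>0$. Gaussian smoothing therefore gives $\partial_h^2\mathcal P\le\theta^{-1/2}$. So $g(h)-h^2/(2\sqrt\theta)$ is concave, and $g$ is continuously differentiable. Since $|h|\le g(h)\le|h|+C$, there is an $h$ with $g'(h)=\mu$.

Let $\sigma^*$ attain the maximum in (39) for this $h$. Its magnetization $R^{-1}\sum_i\sigma^*_i$ is a subgradient of a random convex function of $h$. By Gaussian concentration, this function converges pointwise to $g$ in probability. Hence the magnetization tends to $\mu$ in probability, and $o(R)$ sign changes move $\sigma^*$ to the slice.

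For configurations at Hamming distance at most $\delta R$, the increment of $\mathcal H$ has variance at most $4\xi'(1)\delta R$. There are at most $4^R$ such pairs, so the largest increment has expectation at most $CR\sqrt\delta$. The normalized maximum on the slice is thus at least $g(h)-\mu h-o(1)$ in probability. Gaussian concentration gives the same bound in expectation. ∎

### B. Proof of Remark 2

For $\zeta=0$, the infimum over $h$ in (7) equals
$$\inf_h\big\{\mathbb E|h+\sqrt{\xi'(1)}\,\mathsf Z|-\mu h\big\}=2c_\beta\sqrt{b\,\xi'(1)}.$$
Since $\xi'(1)=\kappa/(4b(1-\kappa))$, this is the first bound. The second is the usual bound on the maximum of $\binom RK$ Gaussian variables.

Fix $\delta>0$. Greedy packing gives a family of subsets with pairwise overlaps at most $1-\delta$ and size at least $e^{R(H(\beta)-\eta(\delta))}$, where $\eta(\delta)\to0$ as $\delta\to0$. For distinct members of this family, $\mathbb E(G_S-G_{S'})^2\ge2\ln(\delta/(1-\kappa))$. For $\kappa>1-\delta$, the Sudakov–Fernique inequality gives
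$$\mathcal G^2\ge2\big(H(\beta)-\eta(\delta)\big)\ln\frac\delta{1-\kappa}.$$
Let $\kappa\to1$ and then $\delta\to0$. ∎

### C. Proof of Corollary 1

Encode the choices within the pairs by $\sigma\in\{\pm1\}^{R/2}$. Then $q=\sigma\cdot\sigma'/(R/2)$ and $\theta=\kappa$. By (39),
$$\mathbb E\max_{S\in\mathcal A}G_S=\sqrt{R/2}\,(g(0)+o(1)).$$
As $g$ is even and convex, $g(0)=\mathcal G(1/2,\kappa)$. Theorem 1 completes the proof. ∎

## Appendix E: Proof of Theorem 3

If $\kappa\to0$, Theorem 1 places all subsets within $o(\sqrt R)$ of $\bar{\mathcal I}$. Assume that the limit is positive. Fix $\delta>0$ and put $N=\lfloor(1-\delta)R\rfloor$. Fix also $0<\eta<\frac12\min(\beta,1-\beta)$. Implied constants may depend on $\delta$ and on the limits of $\beta$ and $\kappa$.

Let $p_i=(\Pi_i)_{11}$, let $x_i\in\{0,1\}$ be the decision at step $i$, and let $S_i$ be the set kept before that step. For every set $S'$ of remaining antennas,
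$$\mathcal I(S_i\cup S')=\mathcal I(S_i)+\ln\det(M_i)_{S'}.\tag{40}$$

### A. Invariance is preserved

Let $\mathcal F_i$ be generated by $(p_j,x_j)_{j<i}$ and the spectra of $M_0,\dots,M_i$. Conjugating $M_i$ by $\operatorname{diag}(1,V)$, with $V$ unitary, leaves $p_i$ and $x_i$ unchanged and conjugates $M_{i+1}$ by $V$. By induction, $M_i$ is unitarily invariant given $\mathcal F_i$.

Conditionally, therefore, $p_i=\sum_j\pi_j|u_j|^2$, where $u$ is uniform on the unit sphere and $\pi_j$ are the eigenvalues of $\Pi_i$. Hence $p_i-\beta_i$ is centered and sub-Gaussian on the scale $R_i^{-1/2}$. Write $u$ as a normalized Gaussian vector. The Berry–Esseen theorem then shows that $(p_i-\beta_i)\sqrt{R_i/(\kappa_ib_i)}$ is asymptotically standard Gaussian, uniformly while $\kappa_ib_i$ is bounded below.

### B. Evolution of the parameters

Let $\chi_i=-\partial_K^2\bar{\mathcal I}(M_i,K_i)$. We claim that, with probability tending to one,
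$$|\chi_i-\chi_0|\le R^{-1.05}\quad\text{for all }i\le N\text{ with }|\beta_i-\beta|\le\eta.\tag{41}$$
Let $j=\lfloor R^{0.9}\rfloor$. By (15), the pairs $(M,K\pm j)$ are regular. By Theorem 1, with probability tending to one, all sets of size $K$ or $K\pm j$ satisfy $\mathcal I(S)=\bar{\mathcal I}(M,|S|)+O(\sqrt R)$. On this event, (40) and (13) applied to $M_i$ give
$$\bar{\mathcal I}(M_i,K_i+l)=\bar{\mathcal I}(M,K+l)-\mathcal I(S_i)+O(\sqrt R),\qquad l\in\{0,\pm j\}.$$
Take second differences and divide by $j^2$. The mean of $-\partial_K^2\bar{\mathcal I}(M_i,\cdot)$ over $[K_i-j,K_i+j]$, with triangular weight, is then $\chi_0+O(R^{-1.1})$.

By (15), the corresponding mean of $1/v$ is $O(1/R)$. Thus $v\ge cR$ at some point of this interval. Since $v$ is 1-Lipschitz in $K$, such a bound holds on the whole interval. The mean is therefore also $\chi_i+O(R^{-1.1})$, which proves (41).

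Let $\tau$ be the first $i$ with $|\beta_i-\beta|>\eta$ or $|\chi_i-\chi_0|>R^{-1.05}$, capped at $N$. For $i<\tau$, (15) shows that $\kappa_i$ is bounded away from zero and one. By Part A, $\mathbb E[x_i\mid\mathcal F_i]=\beta_i+o(1)$ uniformly. Since
$$\beta_{i+1}-\beta_i=\frac{\beta_i-x_i}{R_i-1},$$
Doob's inequality gives $\max_{i\le\tau}|\beta_i-\beta|\to0$ in probability. By (41), $\Pr(\tau=N)\to1$. Moreover, (15) and (41) give
$$\kappa_i=\frac{\kappa(1-t)}{1-\kappa t}+o(1),\qquad t=i/R,\tag{42}$$
uniformly for $i\le N$, in probability.

### C. The gain per step

Put $V_i=\mathcal I(S_i)+\bar{\mathcal I}(M_i,K_i)$, and let $w$ be the minimizer at step $i<\tau$. The cofactor formula and the matrix determinant lemma give
$$\begin{aligned}w\det(M_{i+1}+w\mathbf I)&=(1-p_i)\det(M_i+w\mathbf I)&&\text{if }x_i=0,\\(M_i)_{11}\det(M_{i+1}+w\mathbf I)&=p_i\det(M_i+w\mathbf I)&&\text{if }x_i=1.\end{aligned}$$

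In both cases the eigenvalues of $M_{i+1}$ interlace those of $M_i$. Consider the new objective in (2) as a function of $\ln w$. At the old minimizer, its slope is at most one in modulus, and its second derivative is at least $cR$. By (30), minimizing again lowers it by $O(1/R)$.

The entropy term changes by $-\ln\beta_i+O(1/R)$ if $x_i=1$, and by $-\ln(1-\beta_i)+O(1/R)$ if $x_i=0$. Altogether,
$$V_{i+1}-V_i=\ln(1+d_i)+O(1/R),\qquad d_i=\frac{(x_i-\beta_i)(p_i-\beta_i)}{b_i}.$$
With probability tending to one, $|d_i|\le R^{-0.4}$ for all $i<\tau$. Replacing $\ln(1+d_i)$ by $d_i$ then costs $O(R^{0.2})$ in total. By Part A and (21),
$$\mathbb E[d_i\mid\mathcal F_i]=(c_{\beta_i}+o(1))\sqrt{\kappa_i/R_i},\qquad\mathbb E[d_i^2\mid\mathcal F_i]=O(1/R).$$
The martingale part of $\sum_{i<\tau}d_i$ is thus bounded in $L^2$. With (42) we obtain, in probability,
$$\frac{V_N-V_0}{\sqrt R}\to c_\beta\int_0^{1-\delta}\sqrt{\frac\kappa{1-\kappa t}}\,dt.$$

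Finally, apply Theorem 1 to $(M_N,K_N)$, conditionally on $\mathcal F_N$. With probability tending to one, it gives $|\mathcal I(\hat S)-V_N|\le C\sqrt{\delta R}$. Here $C$ does not depend on $\delta$, because $\kappa_N\le\kappa+o(1)$. Letting $\delta\to0$ and evaluating the integral proves (22). ∎

## Appendix F: Proof of Corollary 2

Fix $R$ and let $\gamma\to\infty$. Then $T$ eigenvalues of $M$ diverge and the others equal one. Hence $w\to(R-K)/(K-T)$. In the limit, $\Pi$ has $T$ eigenvalues equal to one and $R-T$ eigenvalues equal to $(K-T)/(R-T)$. Substitution in (2) and (3) gives
$$\kappa\to\frac{T(R-K)}{K(R-T)},$$
$$\ln\det M-\bar{\mathcal I}\to RH\Big(\frac KR\Big)-(R-T)H\Big(\frac{K-T}{R-T}\Big)=RH\Big(\frac TR\Big)-KH\Big(\frac TK\Big).$$
The probability bound (17) is uniform in $\gamma$, and $\mathbb E\max_SG_S$ is continuous in $\kappa$. By Fatou's lemma, the bound passes to the limit $\gamma\to\infty$. Now let $R\to\infty$, and use Appendix D and the Borel–Cantelli lemma. ∎

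## Appendix G: Proof of Theorem 4

Write $\ell=\ln R$ and assume that $R$ is large. The column space of $\mathbf H$ is uniformly distributed. By (23), we may therefore take the entries of $\mathbf H$ to be iid $\mathcal{CN}(0,1)$.

For $|S|=T$ and $1\le k\le T$, consider the vectors that are supported on $S$ and orthogonal to the first $T-k$ columns of $\mathbf H$. Let $N_{S,k}$ be the orthogonal projector onto this space. It has rank $k$ almost surely. With $\mathbf h_j$ the $j$th column and $\psi$ the digamma function, set
$$y_{S,k}=\ln|N_{S,k}\mathbf h_{T-k+1}|^2-\psi(k),\qquad Y_S=\sum_{k=1}^Ty_{S,k}.$$
Gram–Schmidt orthogonalization gives $\ln|\det\mathbf H_S|^2=Y_S+\sum_{k\le T}\psi(k)$.

Given the earlier columns, $|N_{S,k}\mathbf h_{T-k+1}|^2$ has the Gamma$(k)$ law. For fixed $S$, the $y_{S,k}$ are thus independent, and
$$\ln\mathbb Ee^{sy_{S,k}}=\int_0^s(s-u)\psi'(k+u)\,du.\tag{43}$$
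At $s=\pm1/2$ this is at most $C/k$. Hence any fixed partial sum of the $y_{S,k}$ has modulus at most $C\ell$ with probability at least $1-R^{-3}$.

The same argument applies to $\ln\det\mathbf H^\dagger\mathbf H$, whose Gamma parameters are $R-T+1,\dots,R$. Since $\psi(k)=\ln k+O(1/k)$, we get, with probability at least $1-R^{-3}$,
$$L_{\min}=RH(\phi)-\max_SY_S+O(\ell).\tag{44}$$

### A. Upper bound on the maximum

From $\psi'(x)\le1/x+1/x^2$ we get $\sum_{k\le T}\psi'(k+u)\le\ln(1+T/u)+2$. By (43),
$$\ln\mathbb Ee^{sY_S}\le\tfrac12s^2\big(\ln(R/s)+C\big),\qquad0<s\le R.$$
Take $s=2\sqrt{RH(\phi)/\ell}$. A union bound over the at most $e^{RH(\phi)}$ subsets gives, with probability at least $1-R^{-3}$,
$$\max_SY_S\le\sqrt{RH(\phi)\ell}\,\Big(1+C\frac{\ln\ell}\ell\Big).\tag{45}$$

### B. Distant subsets have nearly orthogonal projectors

**Lemma 5.** Let $d=|S\setminus S'|\ge1$ and $k\le T/2$. With probability at least $1-Ce^{-2R}$,
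$$\operatorname{tr}N_{S,k}N_{S',k}\le C(k^2+R)/d.$$

*Proof:* The vectors supported on $S\cup S'$ and orthogonal to the first $T-k$ columns form a uniformly distributed subspace of dimension $d+k$. Represent it as the range of a $(T+d)\times(d+k)$ standard Gaussian matrix $X$.

Let the $(d+k)\times k$ isometries $O$ and $O'$ span the kernels of the row blocks $X_{S'\setminus S}$ and $X_{S\setminus S'}$, respectively. Choose their bases uniformly at random. Then $O$ and $O'$ are Haar distributed, and $O$, $O'$ and $X_{S\cap S'}$ are independent.

The ranges of the two projectors are those of $V=XO$ and $V'=XO'$. Hence
$$\operatorname{tr}N_{S,k}N_{S',k}\le\frac{\|V^\dagger V'\|_{\rm F}^2}{\sigma_{\min}(V)^2\sigma_{\min}(V')^2},\qquad V^\dagger V'=O^\dagger X_{S\cap S'}^\dagger X_{S\cap S'}O'.$$
The nonzero rows of $V$ form a $T\times k$ standard Gaussian matrix, and so do those of $V'$. Since $k\le T/2$, the standard net estimates give $\|X\|^2\le CR$ and $\sigma_{\min}(V)^2,\sigma_{\min}(V')^2\ge cR$, outside an event of probability $Ce^{-2R}$.

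Let $Q$ project onto the range of $X_{S\cap S'}^\dagger X_{S\cap S'}O$. The trace is then at most $C\|QO'\|_{\rm F}^2$. The projector $Q$ has rank at most $k$ and is independent of $O'$. Given $Q$, the function $\|QO'\|_{\rm F}$ is 1-Lipschitz and has second moment at most $k^2/(d+k)$. Lemma 2 in dimension $d+k$ bounds it by $(k+C\sqrt R)/\sqrt{d+k}$ with probability at least $1-e^{-2R}$. ∎

### C. The best member of a group

**Lemma 6.** Let $\sqrt R\le k\le R$, $0<s\le k/2$ and $m=\lceil e^{s^2/(2k)}\rceil$. Let $N_1,\dots,N_m$ be fixed rank-$k$ projectors with $\operatorname{tr}N_iN_j\le Ck^2/s^2$ for $i\ne j$. For $\mathbf h\sim\mathcal{CN}(0,\mathbf I)$, with probability at least $1-R^{-3}$,
$$\max_i\ln|N_i\mathbf h|^2-\psi(k)\ge\frac sk-\frac{s^2}{2k^2}-C'\sqrt{\frac\ell k},\tag{46}$$
where $C'$ depends only on $C$.

*Proof:* Let $\mathcal E_i=\{|N_i\mathbf h|^2\ge k+s\}$ and $J=s-k\ln(1+s/k)$. Then $J\le s^2/(2k)$. The Gamma tail formula and Stirling's bound give
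$$\Pr(\mathcal E_i)\ge e^{-(k+s)}\frac{(k+s)^{k-1}}{(k-1)!}\ge\frac{e^{-J}}{2e\sqrt k}.$$
For $i\ne j$, let $\rho_1,\dots,\rho_k$ be the cosines of the principal angles between the two ranges, so that $\sum_a\rho_a^2=\operatorname{tr}N_iN_j$. Chernoff's bound with $\lambda=s/(k+s)$ gives
$$\Pr(\mathcal E_i\cap\mathcal E_j)\le\frac{e^{-2s}}{\det(\mathbf I-\lambda(N_i+N_j))}=e^{-2J}\prod_{a=1}^k\Big(1-\frac{s^2\rho_a^2}{k^2}\Big)^{-1}\le e^{2C}e^{-2J}.$$
Since $me^{-J}\ge1$, the second moment method yields $\Pr(\bigcup_i\mathcal E_i)\ge c/R$.

The function $\max_i|N_i\mathbf h|$ is 1-Lipschitz in $\mathbf h$. By Gaussian concentration, its mean is at least $\sqrt{k+s}-O(\sqrt\ell)$. A second use of concentration shows that it exceeds $\sqrt{k+s}-O(\sqrt\ell)$ with probability at least $1-R^{-3}$. Taking logarithms and using $\psi(k)\le\ln k$ proves (46). ∎

### D. Lower bound by a tournament

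Greedy packing gives a family $\mathcal C$ of $T$-subsets with $|S\setminus S'|\ge R/\ell$ for all distinct members and
$$\ln|\mathcal C|=RH(\phi)-O(R\ln\ell/\ell).$$
Let $k_-=\lceil\sqrt R\rceil$ and $k_+=\lfloor R/\ell^2\rfloor$, and put
$$\nu=\sum_{k=k_-}^{k_+}\frac1k=\frac\ell2-O(\ln\ell).$$
Define $s>0$ by
$$\prod_{k=k_-}^{k_+}8e^{s^2/(2k)}=|\mathcal C|/2.\tag{47}$$
Then $s^2\nu/2=RH(\phi)(1-O(\ln\ell/\ell))$. In particular, $s^2\le CR/\ell$ and $s\le k_-/2$.

By Lemma 5 and a union bound, outside an event of probability $CR\,4^Re^{-2R}$,
$$\operatorname{tr}N_{S,k}N_{S',k}\le Ck^2\ell/R\le Ck^2/s^2\tag{48}$$
for all distinct $S,S'\in\mathcal C$ and all $k_-\le k\le k_+$. For each $k$, this condition depends only on the first $T-k$ columns.

We now reveal the columns in order, so that $k$ decreases, and eliminate candidates from $\mathcal C$.

*Levels $k>k_+$.* Keep the sets with $\sum_{k>k_+}y_{S,k}\ge-C\ell$. By Markov's inequality, at least half of $\mathcal C$ survives with probability at least $1-2R^{-3}$.

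*Levels $k_+\ge k\ge k_-$.* Split the survivors into groups of size $m=\lceil e^{s^2/(2k)}\rceil$ by a fixed rule, and discard the remainder. Reveal the next column. From each group, keep the set with the largest $y_{S,k}$, provided that this value is at least the right-hand side of (46).

Condition on the earlier columns and suppose that (48) holds at level $k$. By Lemma 6 and Markov's inequality, at least half of the groups yield a survivor with probability at least $1-2R^{-3}$. If at least $m$ sets entered the round, their number is then divided by at most $4m\le8e^{s^2/(2k)}$. By (47) and induction, enough sets enter every round, and at least one survives the last round.

*Levels $k<k_-$.* Fix a survivor $S$. It is independent of the remaining columns. Hence $\sum_{k<k_-}y_{S,k}\ge-C\ell$ with probability at least $1-R^{-3}$.

Outside an event of probability $CR^{-2}$, this survivor satisfies
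$$Y_S\ge s\nu-\frac{s^2}{k_-}-C\sqrt{\ell k_+}-C\ell\ge\sqrt{RH(\phi)\ell}\,\Big(1-C\frac{\ln\ell}\ell\Big).$$
Together with (44) and (45), this proves (25). ∎
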